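# The sharp diffusion threshold in Hosono's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Lotka–Volterra competition–diffusion system, Hosono conjectured that the invasion speed is linearly determined whenever the competition coefficients satisfy $ab\le1$. He also conjectured that otherwise the selection mechanism switches once as the resident's growth rate increases. The first assertion was known for diffusion ratios $d\le2$. We prove that it holds if and only if $d\le d_*$, where $d_*\in(4,5)$ is defined by a scalar first-order ODE. We prove that there is at most one switch for $d\le2$, and disprove this for every $d>d_*$. The method develops the weighted-sum and barrier idea of Chen and Hung.

## 1. Introduction

Consider
$$u_t=u_{xx}+u(1-u-av),\qquad v_t=dv_{xx}+rv(1-v-bu),\tag{1}$$
with $0<a<1$ and $b,d,r>0$. The species $u$ invades the state $(0,1)$ at a speed $c^*\ge c_0:=2\sqrt{1-a}$. We call the speed *linear* if $c^*=c_0$, and *nonlinear* otherwise. Girardin and Lam [5] describe the search for sharp conditions for linearity as one of the greatest open problems on this system.

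Hosono's conjecture ([7]; see [1, 3]) has two parts, which we regard as statements about a given $d$.

* **(H1)** If $ab\le1$, the speed is linear for every $r>0$.
* **(H2)** If $ab>1$, there is $r_c>0$ such that the speed is linear for $r<r_c$ and nonlinear for $r>r_c$.

We allow $r_c=\infty$ in (H2). Section 6 shows that this is necessary.

### Previous results

Lewis, Li and Weinberger [11] proved linearity when $d\le2$ and $r(ab-1)\le(2-d)(1-a)$. This gives (H1) for $d\le2$. Huang [8] extended their condition to
$$\frac{(2-d)(1-a)+r}{rb}\ge\max\Big\{a,\frac{d-2}{2|d-1|}\Big\}.$$
When $ab=1$, this still requires $d\le2$. Alhasanat and Ou gave further sufficient conditions [2], and proved a modified form of the conjecture for $d=0$ [1].

Huang and Han [9] constructed examples with nonlinear speed. Holzer and Scheel [6] found nonlinear selection in the limit $d\to\infty$, so some restriction on $d$ is to be expected.

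Wu, Xiao and Zhou [14] proved that there is a threshold $b_0(a,d,r)$ such that the speed is linear exactly when $b\le b_0$. They characterized it by the decay of the wave. Ma, Xiao and Zhou [13] recently represented $b_0$ as an iterated limit of Gaussian integrals. These characterizations do not tell us when $b_0\ge1/a$, or whether $b_0$ is monotone in $r$.

To my knowledge, (H1) was not known for any $d>2$, and no example with more than one switch in $r$ was known.

### New results

For $d\ge4$, let $h_d$ be the solution of
$$s\,h'=1+h-\frac{(1+2s+h)^2(1-h)}{1+ds},\qquad h(s)=O(s)\ \text{ as }s\downarrow0,\tag{2}$$
and define
$$d_*=\inf\{d\ge4:\ h_d\text{ reaches the value }1\}.$$

**Theorem 1.** We have $4<d_*<5$, and (H1) holds if and only if $d\le d_*$. More precisely:

1. If $0<d\le d_*$, then $c^*=2\sqrt{1-a}$ whenever $0<a<1$, $0<b\le1/a$ and $r>0$.
2. If $d>d_*$, there is $\delta>0$ such that $c^*>2\sqrt{1-a}$ whenever $b>1$, $0<r<\delta$ and $0<1-a<\delta r$.

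**Theorem 2.**

1. (H2) holds for $0<d\le2$.
2. (H2) fails for every $d>d_*$. Indeed, suppose that $a$ is sufficiently close to $1$ and that $a<ab<1+(1-a)/4$. Then the speed is linear for all small $r$ and all large $r$, and nonlinear for some intermediate $r$.

I do not decide (H2) for $2<d\le d_*$.

### Method

In their N-barrier maximum principle, Chen and Hung [4] add the two wave equations with weights. This gives one relation $q''+cp'+F=0$, where $p$ and $q$ are different combinations of the unknowns because the diffusivities differ. They then control $q'$ as the wave crosses suitable lines in the $(u,v)$-plane, and obtain bounds on the total density.

We apply this idea to speed selection. Our weights depend on the state and are chosen to cancel the competition terms. We bound $q'$ along a continuous family of broken lines, using a barrier built from the critical solution of (2). That choice of barrier makes the result sharp.

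## 2. Setting and the weighted sum

Put
$$\varepsilon=1-a,\qquad \kappa=r/a,\qquad \rho=r/\varepsilon,\qquad \beta=\rho(ab-1).$$
For a profile $(U,V)$, put
$$y=\frac Ur,\qquad z=\frac{1-V}{\kappa},\qquad m=\rho(z-y)=\frac{a(1-V)-U}{\varepsilon}.$$
In the variable $\sqrt\varepsilon\,(x-c_0t)$, again called $x$, a wave of speed $c_0$ solves
$$U''+2U'+U(1+m)=0,\qquad dV''+2V'+\kappa V(m-\beta y)=0.\tag{3}$$
Here $\kappa(m-\beta y)=\rho(1-V-bU)$.

A *supersolution* is a continuous, piecewise $C^2$ pair $\mathbb R\to[0,1]^2$ for which, in distributions, the first expression in (3) is $\le0$ and the second is $\ge0$. We use the following known facts.

* **(F1)** If the speed is linear for some $b$, it is linear for all smaller $b$ [14].
* **(F2)** If $b>1$ and the speed is linear, then (3) has a solution on $\mathbb R$ with $U'<0<V'$, tending to $(1,0)$ at $-\infty$ and to $(0,1)$ at $+\infty$ [10, 12].
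* **(F3)** If $b>1$ and there is a supersolution with $U\not\equiv0$ and $U(+\infty)=0$, the speed is linear.

Fact (F3) follows from the comparison principle, since $c^*$ is the spreading speed of solutions with $v(0,\cdot)=1$ and nonzero, compactly supported $u(0,\cdot)$ ([11, 12]; see also [5]).

For a positive solution of (3), define
$$\ell=-\frac{U'}U,\qquad \tau=1-\ell,\qquad n=\frac{V'}{\kappa V}.$$
Then $y'=-\ell y$, $z'=-nV$, and
$$\ell'=\tau^2+m,\qquad d(n'+\kappa n^2)=-2n-m+\beta y.\tag{4}$$
Adding these equations eliminates $m$:
$$(\ell+dn)'=\tau^2-2n-d\kappa n^2+\beta y.\tag{5}$$
This is our form of the Chen–Hung relation. It reads $q''+2p'=1+\ell^2-d\kappa n^2+\beta y$, with $q=-\ln U+\frac d\kappa\ln V$ and $p=-\ln U+\frac1\kappa\ln V$.

## 3. The constant $d_*$ and the barrier profile

The substitution $P=s/(1+2s+h)$ turns (2) into
$$(1+ds)PP'=2(1+s)P-s.\tag{6}$$
Equation (2) can also be written as
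$$s(1+ds)h'=(1+h)\big(h^2+4sh+(d-4)s\big)-4s^2(1-h).\tag{7}$$
With $h=sk$, this has the form $(sk)'=d-4+s\,\mathcal N(s,k,d)$ with $\mathcal N$ smooth. The contraction principle, applied to the integrated equation, gives a unique bounded $k$ near $s=0$, depending continuously on $d$. Thus $h_d$ is well defined, and
$$h_d(s)=(d-4)s+\tfrac12\big((d-4)^2-4\big)s^2+O(s^3).\tag{8}$$

**Lemma 3.** We have $4<d_*<5$. For $d>d_*$, the function $h_d$ reaches $1$. For $d=d_*$, it exists on $(0,\infty)$ and satisfies $0\le h_d<1$.

*Proof.* Let $\mathcal A$ be the set of $d\ge4$ for which $h_d$ reaches $1$. Let $\mathcal B$ be the set for which it takes a negative value.

At $h=1$ we have $sh'=2$, and at $h=0$ we have $(1+ds)h'=d-4-4s$. So $h_d$ stays above $1$ after reaching it. It can be negative only for $s>(d-4)/4$, and it then stays negative. Hence $\mathcal A$ and $\mathcal B$ are disjoint and relatively open in $[4,\infty)$. By (8), $4\in\mathcal B$.

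The right side of (2) increases with $d$ when $0\le h<1$, and $h_d'(0)$ increases with $d$. By comparison, $d\in\mathcal A$ implies $[d,\infty)\subset\mathcal A$.

For $d=5$, take $\underline h=s(1+2s)/(1+4s)=s-2s^2+O(s^3)$. By (8), $h_5>\underline h$ near $0$. Evaluated at $\underline h$, the right side of (7) minus the left side equals
$$\frac{s^2\big[(1-12s^2)^2+3s+2s^2(1-10s+28s^2)\big]}{(1+4s)^3}>0.$$
So $h_5>\underline h$ as long as $h_5$ exists, and $5\in\mathcal A$. It follows that $4<d_*<5$, that $\mathcal A=(d_*,\infty)$, and that $d_*\notin\mathcal A\cup\mathcal B$. ∎

From now on write $D=d_*$. With $h=h_D$, define the following functions of $s>0$:
$$G=1+2s+h,\qquad L=\frac1G,\qquad T=1-L,\qquad P=sL,$$
$$\Sigma=L+DP=(1+Ds)L,\qquad \Xi=2G-\frac{(G-1)^2}{s}=2-2h-\frac{h^2}s.$$
Equation (6) gives
$$\Sigma'=2-\frac{T^2}P=L\,\Xi,\qquad G'=\frac{G\,(D-\Xi)}{1+Ds}.\tag{9}$$

**Lemma 4.**

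1. $L'<0$, $L(0+)=1$, $L(\infty)=0$ and $P(\infty)=\frac12$.
2. $0\le\Xi\le2$, and $\Xi$ is nonincreasing.
3. $0\le s\Sigma'(s)\le\Sigma(s)-1<2s$.

*Proof.* Since $0\le h<1$, we have $\Xi\le2$, and part 1 follows from (9) and the definitions. Also $\Xi(0+)=2$ and $\Sigma<D/2=\Sigma(\infty)$.

Suppose that $\Sigma'<0$ somewhere. Then $\Sigma'$ has zeros $s_1<s_2$ with $\Sigma''(s_1)\le0\le\Sigma''(s_2)$. At a zero of $\Sigma'$ we have $T^2=2P$ and $DP'=T'$, so
$$\Sigma''=\frac{2T'}P\Big(\frac1D-T\Big).$$
This gives $T(s_1)\ge1/D\ge T(s_2)$, contradicting $T'>0$. Therefore $\Xi\ge0$. Since $\int^\infty\Xi/G\,ds<\infty$ and $G\sim2s$, we also have $\liminf_{s\to\infty}\Xi=0$.

Next, $\Xi'=2G'\big(1-\frac{G-1}s\big)+\frac{(G-1)^2}{s^2}$. Put $K=2-L\Xi=T^2/P$, so that $(G-1)/s=K/T$. Then (9) yields
$$LT^2(1+Ds)\,\Xi'=LK^2+DT^2K-2(D-\Xi)T(K-T)=:Q(L,\Xi).$$
For fixed $\xi\in(0,2)$, the function $Q(\cdot,\xi)$ is a polynomial of degree at most three, with
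$$Q(0,\xi)=2\xi>0,\qquad Q(1,\xi)=(2-\xi)^2>0.$$

If $\Xi$ were not nonincreasing, Sard's theorem would give a regular value $\xi\in(0,2)$ that $\Xi$ crosses downward, then upward, then downward. Since $L$ is monotone, $Q(\cdot,\xi)$ would have signs $+,-,+,-,+$ at five ordered points. This is impossible for a cubic, so part 2 holds.

Finally, $\Sigma'=L\Xi$ is nonincreasing and lies in $[0,2)$, and $\Sigma(0+)=1$. This gives part 3. ∎

## 4. Nonlinear speed for $d>d_*$

We prove Theorem 1(2). Suppose it fails for some $d>D$. Then there is a sequence of parameters with linear speed, $b>1$, $r\to0$ and $\rho\to\infty$. In particular $a\to1$ and $\kappa\to0$.

By (F1) we may assume $1<b\le1/a$. Then $|\beta|\le r$ and $-1\le\beta y\le0$. We may also assume $r<1$ and $d\kappa\le1$. Take the waves given by (F2).

**Uniform bounds.** From (3),
$$\frac1\rho\Big(m''+\frac2dm'\Big)=\frac{V(m-\beta y)}d+y\Big(1+m-2\big(1-\tfrac1d\big)\ell\Big).\tag{10}$$
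We have $m(-\infty)=-1$ and $m(+\infty)=0$. The right side of (10) is negative where $m<-1$, so $m$ has no minimum there. Hence $m\ge-1$.

By (4), $dn'\le1-2n-d\kappa n^2$. If $n>\frac12$ at some point, then $n$ blows up at a finite point to its left. Hence $n\le\frac12$.

By (5), $S=\ell+dn$ satisfies $S'\ge\tau^2-3$. If $S>\frac d2+3$ at some point, then $S'\ge(S-\frac d2-1)^2-3$ from there on, and $S$ blows up. Hence $\ell\le\frac d2+3$.

At a positive maximum of $m$, (10) gives $1+m\le2\ell$. So $m,\ell,n$ are uniformly bounded, and by (4) so are $\ell'$ and $n'$.

**The limit.** Translate so that $y(0)=1$. Along a subsequence, $\ell$, $n$ and $y$ converge locally uniformly, with $y\to\varphi>0$. Then $z=y+m/\rho\to\varphi$ and $V=1-\kappa z\to1$. The limits satisfy
$$-\varphi'=\ell\varphi=n,\qquad (\ell+dn)'=(1-\ell)^2-2n.$$
Thus $\varphi$ is a positive nonincreasing solution on $\mathbb R$ of
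$$(1+d\varphi)\varphi''+2(1+\varphi)\varphi'+\varphi=0.$$
At a zero of $\varphi'$ we would have $\varphi''=0$ and hence $\varphi=0$, so $\varphi'<0$. The only equilibrium is $0$, so the range of $\varphi$ is $(0,\infty)$. Writing $-\varphi'=\tilde P(\varphi)$, we obtain a positive solution of (6) on $(0,\infty)$ with $\tilde P(s)\le Cs$.

**The contradiction.** Let $\Lambda=\limsup_{s\downarrow0}\tilde P/s$. If $\Lambda>0$, then (6) gives $\Lambda\le\limsup_{s\downarrow0}\tilde P'\le2-1/\Lambda$. So in all cases $\Lambda\le1$.

By Lemma 3 there is $s_1$ with $h_d(s_1)=1$. Put $P_d=s/(1+2s+h_d)$ and $w=\tilde P-P_d$. If $w(s_1)>0$, then $w>0$ on $(0,s_1]$ by uniqueness, and
$$w'=\frac{s\,w}{(1+ds)\tilde PP_d}\le\Big(\frac1s+C\Big)w.$$
Integrating back from $s_1$ gives $w\ge cs$ with $c>0$. This forces $\Lambda>1$, which is false.

Therefore $\tilde P(s_1)\le s_1/(2+2s_1)<\frac12$. By (6), $\tilde P$ then stays below the increasing function $s/(2+2s)$ and is nonincreasing for $s\ge s_1$. Consequently
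$$\limsup_{s\to\infty}\,(\tilde P^2/2)'\le\frac{2\tilde P(s_1)-1}d<0,$$
which is impossible. ∎

## 5. Linear speed for $d\le d_*$

We prove Theorem 1(1). By [11] and (F1), it suffices to take $2\le d\le D$ and $b=1/a$, so that $\beta=0$. **Throughout this section we assume that the speed is nonlinear**, and we derive a contradiction.

To treat all these $d$ together, put $\Phi(\sigma)=\min\{\sigma/2,\sigma/D\}$ and consider
$$U''+2U'+U(1+m)=0,\qquad V''+\Phi(2V'+\kappa Vm)=0.\tag{11}$$
Since $\Phi(\sigma)\le\sigma/d$, solutions of (11) satisfy the supersolution inequalities for (3). The constant solutions of (11) in $[0,1]^2$ are $(1,0)$, $(0,1)$ and $(0,0)$.

### 5.1 A solution on a half-line

**Lemma 5.** System (11) has a solution on $(-\infty,0]$ with $(U,V)(-\infty)=(1,0)$, $(U,V)(0)=(0,1)$, and $U'<0<V'$ on $(-\infty,0)$.

*Proof.* In the variables $w=(U,1-V)$, the system reads $w_i''+F_i(w_i',w)=0$. The $F_i$ are Lipschitz, and the system is cooperative on $[0,1]^2$. Choose $C$ so that $F_i+Cw_i$ is nondecreasing in both components of $w$.

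On $[-N,0]$, start from $w^0=(1,1)$ and successively solve the scalar problems
$$(w_i^{k+1})''+F_i\big((w_i^{k+1})',w^k\big)=C(w_i^{k+1}-w_i^k),\qquad w_i^{k+1}(-N)=1,\quad w_i^{k+1}(0)=0.$$
The constants $0$ and $1$ are a sub- and a supersolution of each problem. By the maximum principle, the iterates decrease with $k$. By induction and comparison with translates, each iterate is nonincreasing in $x$. The iterates converge to a monotone solution $(U_N,V_N)$ of (11), with $C^2$ bounds independent of $N\ge1$.

Choose $\xi_N$ with $U_N(\xi_N)=\frac12$. Suppose that $\xi_N\to-\infty$ along a subsequence. Translating by $\xi_N$ and passing to a limit gives a monotone solution with $U(0)=\frac12$, and hence $U(+\infty)=0$. It is defined either on $\mathbb R$, or on some $[\alpha,\infty)$ with value $(1,0)$ at $\alpha$. In the latter case extend it to the left by $(1,0)$. In both cases we obtain a supersolution, and (F3) contradicts our assumption.

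So $\xi_N$ is bounded. A subsequence of $(U_N,V_N)$ therefore converges to a monotone solution on $(-\infty,0]$ with $U\not\equiv0$. Its limit at $-\infty$ must be $(1,0)$. Strict monotonicity follows from the strong maximum principle applied to the differentiated equations. ∎

Fix this solution, and define $y,z,m,\ell,\tau,n$ as in Section 2. On $(-\infty,0)$ we have
$$\ell'=\tau^2+m,\qquad n'=-\kappa n^2-\Phi(m+2n),\qquad m'=\rho(\ell y-nV),\tag{12}$$
$$(e^{2x}U^2\ell')'=e^{2x}U^2m'.\tag{13}$$
Moreover $m(-\infty)=-1$, $m(0)=0$ and $\ell(-\infty)=0$.

### 5.2 The shape of the solution

**Lemma 6.** We have $\sup n<\frac12$ and $\ell'\ge0$. There are points $x_0<x_1<0$ such that:

* $m<0$ and $m'\ge0$ on $(-\infty,x_0)$;
* $m\ge0$ on $[x_0,0]$;
* $\ell<1$ on $(-\infty,x_1)$, and $\ell(x_1)=1$.

*Proof.* Let $\omega=y/V$, which is strictly decreasing. At a critical point of $m$ we have $n=\ell\omega$ and
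$$m''=\rho yF,\qquad F:=\Phi\Big(\frac m\omega+2\ell\Big)+1+m-2\ell.\tag{14}$$
Since $\Phi(\sigma)\le\sigma/2$, we have $F<0$ when $m<-1$. Hence $m\ge-1$.

It follows that $n'\le-\kappa n^2-\Phi(2n-1)$. The right side is decreasing in $n\ge0$ and vanishes at some $n_-<\frac12$. If $n$ exceeded $n_-$ somewhere, it would blow up at a finite point to the left. So $n\le n_-$.

We claim that $m$ and $m'$ are never both negative. Otherwise, let $(x_-,x_+)$ be the maximal interval around such a point on which $m'<0$. We have $x_->-\infty$ because $m\ge m(-\infty)$, and $x_+<0$ because $m(0)=0$. Both endpoints are critical points of $m$, and
$$F(x_-)\le0\le F(x_+).$$

Since $m(x_+)<0$, both $m$ and $m/\omega$ are smaller at $x_+$ than at $x_-$. The expression $F$ increases with these two quantities and decreases with $\ell$. Hence $\ell(x_+)<\ell(x_-)$. So $\ell'<0$ somewhere in the interval, and (13) gives $\ell'(x_+)<0$.

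At $x_+$ we therefore have $m<-\tau^2$. Using $n=\ell\omega<\frac12$, we get
$$\frac m\omega+2\ell=\frac{m\ell}n+2\ell<2\ell(1-\tau^2)\le4\ell^2.$$
Since $1+m-2\ell=\ell'-\ell^2$ and $D>4$, it follows that
$$F(x_+)\le\frac{4\ell^2}D+\ell'-\ell^2<0.$$
This contradiction proves the claim.

Thus $\{m<0\}=(-\infty,x_0)$ for some $x_0\le0$, and $m'\ge0$ on this set. Integrating (13) from $-\infty$ gives $\ell'\ge0$ there. On the remaining interval, $\ell'\ge0$ by (12).

For $x<x_0$ we have $\tau'\ge-\tau^2$, so $\tau$ cannot reach $0$ at or before $x_0$. But $\ell$ is unbounded near $0$, because $U(0)=0$. Hence $x_0<0$, and the first point $x_1$ where $\ell=1$ lies in $(x_0,0)$. ∎

Now define
$$S=\ell+Dn,\qquad \omega=\frac{\max\{y,z\}}V=\frac{\max\{U,a(1-V)\}}{rV}.$$
The level sets of $\omega$ are broken lines in the $(U,V)$-plane. We will show that the barrier inequality $S<\Sigma(\omega)$ holds at $x_0$, persists up to $x_1$, and yet fails at $x_1$.

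### 5.3 The region $m\le0$

**Lemma 7.** We have $S<\Sigma(\omega)$ at $x_0$.

*Proof.* On $(-\infty,x_0]$ we have $\omega=y/V$ and $\omega'=-(\ell+\kappa n)\omega$. Also $m'\ge0$ gives
$$n\le\ell\omega.\tag{15}$$
Since $0<\ell<1$, we may define $\eta(x)>0$ by $L(\eta)=\ell$. Then $P(\eta)=\ell\eta$, and (15) reads $\omega/\eta\ge n/P(\eta)$. Set
$$B=D\ln\frac n{P(\eta)}-\int_\eta^\omega\Xi(s)\,\frac{ds}s.$$
We first show that $B<0$ on $(-\infty,x_0]$.

If $n<P(\eta)$, then (15) and $0\le\Xi\le2$ give
$$B\le(D-2)\ln\frac n{P(\eta)}<0.$$
This applies near $-\infty$, where $P(\eta)\to\frac12>\sup n$.

At a zero of $B$ we must therefore have $n\ge P(\eta)$, and hence $\omega\ge\eta$. By (9), $\tau^2/P(\eta)=2-\ell\,\Xi(\eta)\le2$. Together with $\ell'\ge0$, this gives
$$m+2n\ge-\tau^2+2P(\eta)\ge0.$$
So $\Phi(m+2n)=(m+2n)/D$ at that point.

By (9), the partial derivative of $B$ with respect to $\eta$ is $(\Sigma'-DP')/P=L'/P$. Hence, at a zero of $B$,
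$$\begin{aligned}
B'&=\frac{Dn'}n+\frac{\ell'}{P(\eta)}+(\ell+\kappa n)\,\Xi(\omega)\\
&=m\Big(\frac1{P(\eta)}-\frac1n\Big)+\ell\big(\Xi(\omega)-\Xi(\eta)\big)-\kappa n\big(D-\Xi(\omega)\big).
\end{aligned}$$
The first term is nonpositive because $m\le0$. The second is nonpositive by Lemma 4(2). The third is negative. So $B$ has no first zero, and $B<0$ on $(-\infty,x_0]$.

Now suppose that $S\ge\Sigma(\omega)$ at $x_0$, and evaluate $\ell,n,\eta,\omega$ there. By (15), $\ell(1+D\omega)\ge\Sigma(\omega)$. Thus $\ell\ge L(\omega)$, that is, $\eta\le\omega$. For $s\ge\eta$ put
$$\hat n(s)=P(\eta)\exp\Big(\frac1D\int_\eta^s\Xi(\sigma)\,\frac{d\sigma}\sigma\Big).$$
Since $P'/P=(\Sigma'-L')/(DP)\ge\Xi/(Ds)$, we have $\hat n\le P$. Therefore $D\hat n'=\hat n\,\Xi/s\le\Sigma'$. Finally, $B<0$ means $n<\hat n(\omega)$, so
$$S<\ell+D\hat n(\omega)\le\ell+DP(\eta)+\Sigma(\omega)-\Sigma(\eta)=\Sigma(\omega).$$
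This is a contradiction. ∎

### 5.4 The region $m\ge0$

On $[x_0,0)$ we have $m+2n>0$ and $\omega=z/V$. Hence
$$Dz''+2z'=Vm,\qquad \omega'=-n(1+\kappa\omega),\qquad S'=\tau^2-2n-D\kappa n^2.\tag{16}$$
The last identity is the weighted sum (5).

**Lemma 8.** If $\kappa<D$, then $n\le\ell\omega$ on $[x_0,0)$.

*Proof.* Let $J=yz'-zy'=yV(\ell\omega-n)$. Then $J(x_0)=ym'/\rho\ge0$ and $J(0)=0$. The equations for $y$ and $z$ give
$$(e^{2x/D}J)'=\frac{e^{2x/D}yz}D\,g,\qquad g=\rho\big(1+(D-\kappa)z\big)\Big(1-\frac yz\Big)+D-2(D-1)\ell.$$
Suppose that $J<0$ on an interval $(x_-,x_+)\subset[x_0,0]$, with $J(x_\pm)=0$. Then $g(x_-)\le0$.

On this interval $z/y\ge1$ decreases, $z$ decreases, and $\ell$ is nondecreasing. So $g$ is nonincreasing, and therefore $g\le0$. Thus $e^{2x/D}J$ is nonincreasing and cannot return to $0$, a contradiction. ∎

**End of the proof of Theorem 1(1).** By (16), $Dz'+2z$ is nondecreasing on $[x_0,0]$. Its value at $0$ is $Dz'(0)\le0$. Hence $Dn\ge2\omega$ on $[x_0,0)$. At $x_1$, Lemma 4(3) gives
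$$S\ge1+2\omega>\Sigma(\omega).$$
By Lemma 7, $S-\Sigma(\omega)$ has a first zero in $(x_0,x_1)$. At this zero,
$$E:=\big(S-\Sigma(\omega)\big)'\ge0.$$

We work at this point and evaluate $L,T,P,\Sigma,\Sigma'$ at $\omega$. Put $\sigma=\Sigma-1$. Then
$$\tau>0,\qquad Dn=\tau+\sigma,\qquad DP=T+\sigma,\qquad \sigma\ge\omega\Sigma'\ge0.$$
By (9) and (16),
$$E=\tau^2-\frac{nT^2}P-\kappa n(Dn-\omega\Sigma')\le\tau^2-\frac{nT^2}P-\kappa n\tau.\tag{17}$$

If $\kappa\ge D$, then $\kappa n\ge\tau$, and (17) gives $E<0$.

If $\kappa<D$, Lemma 8 gives $\Sigma=S\le\ell(1+D\omega)$. Thus $\ell\ge L$, that is, $\tau\le T$. Consequently
$$\frac{\tau^2}n=\frac{D\tau^2}{\tau+\sigma}\le\frac{DT^2}{T+\sigma}=\frac{T^2}P,$$
and (17) again gives $E<0$.

Both cases contradict $E\ge0$, so the speed is linear. Together with Lemma 3 and Section 4, this proves Theorem 1. ∎

## 6. Dependence on the growth rate

**Lemma 9.** Let $d\ge1$ and $b>1$.

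1. The speed is linear if $r\le\varepsilon^2/\big(bd^2(1+d)^2\big)$.
2. Suppose that $a\ge9/10$ and $b<b_1:=(1+\varepsilon/4)/a$. Then the speed is linear if $r\ge14db_1\varepsilon/(b_1-b)$.

*Proof.* We construct supersolutions and apply (F3). In both cases $U=1$ for $x\le0$, where $1+m=-aV/\varepsilon\le0$. In both cases $U$ is $C^1$ and $V$ has only a convex corner.

(1) Put $\theta=\varepsilon/(d(1+d))$, and take
$$U=e^{-x}\big(1+d-de^{-x/d}\big)\quad(x\ge0),\qquad V=(1-\theta e^{-x/d})_+.$$
For $x>0$ we have $U\le(1+d)e^{-x}$ and $m\le\theta e^{-x/d}/\varepsilon$. Hence
$$U''+2U'+U=-\tfrac1de^{-x-x/d}\le-Um.$$
Also $U\le(1+d)e^{-x/d}$ on $\mathbb R$. So, where $V>0$,
$$dV''+2V'+\rho V(1-V-bU)\ge\Big(\frac\theta d-\rho b(1+d)\Big)e^{-x/d}\ge0.$$

(2) Take
$$U=2e^{-x}-e^{-2x}\quad(x\ge0),\qquad V=(1-b_1U)_+.$$
Then $m\le U/4$, and for $x>0$ we have $U''+2U'+U=-e^{-2x}\le-U^2/4$. This gives the first inequality. Where $V>0$, the second inequality reads
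$$b_1(dU''+2U')\le\rho(b_1-b)UV,$$
and
$$dU''+2U'=(2d-4)e^{-x}-(4d-4)e^{-2x}.$$
If $e^{-x}\ge\frac12$, this last expression is negative. If $e^{-x}\le\frac12$, it is at most $2dU$, while $V\ge1-\frac34b_1>\frac17$. The hypothesis on $r$ then gives the inequality. ∎

**Proof of Theorem 2(2).** Take $\delta$ from Theorem 1(2), put $r_1=\delta/2$, and let $1-a<\min\{\delta r_1,1/10\}$. For $1<b<b_1$, the speed is nonlinear at $r_1$. By Lemma 9 it is linear for all small and all large $r$. Since $b_1>1/a$, this range of $b$ includes values with $ab>1$. ∎

**Proof of Theorem 2(1).** Let $d\le2$ and $ab>1$. The speed is linear for small $r$, by [11] if $d<2$ and by Lemma 9 if $d=2$. It remains to show that linearity at $r$ implies linearity at every $r'<r$.

Take the wave from (F2) at $r$. We claim that $1-V-bU\le0$. Given the claim, the same pair is a supersolution for every $r'<r$, and (F3) finishes the proof.

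Let $M=m-\beta y=a(1-V-bU)/\varepsilon$. Then $M(-\infty)<0=M(+\infty)$. If the claim fails, $M$ has a positive maximum at some point $x_2$. There $m>0$, and
$$0\ge\frac1\rho\Big(M''+\frac2dM'\Big)=\frac{VM}d+ab\,y\Big(1+m-2\big(1-\tfrac1d\big)\ell\Big).$$
Since $d\le2$, this forces $d>1$ and $\ell(x_2)>1$.

Put $Y=e^xy$ and $Z=e^xz$. Then $m$ has the sign of $Z-Y$, and
$$Y''=-mY,\qquad dZ''-2(d-1)Z'=\rho abV(Z-Y)+\gamma Z,\tag{18}$$
where $\gamma=2-d-\beta V$ is strictly decreasing.

At $x_2$ we have $Y'<0$ and $Z>Y$. The positive function $Y$ is concave while $Z\ge Y$. So there is a first point $x_3>x_2$ where $Z=Y$, and there $Z'\le Y'<0$.

*Case $\gamma(x_3)\ge0$.* The function $\max\{Y,Z\}$ tends to $0$ at $-\infty$. It attains its maximum over $(-\infty,x_3]$ at an interior point, where $\gamma>0$. If $Y>Z$ there, then $Y''>0$, which is impossible. If $Z\ge Y$ there, then $Z'=0$ and $Z''\le0$, contradicting (18).

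*Case $\gamma(x_3)<0$.* Choose $0<\nu<-Y'(x_3)$. The function $\min\{Y,Z\}+\nu x$ attains its minimum over $[x_3,\infty)$ at an interior point. If $Y<Z$ there, then $Y''<0$, which is impossible. If $Z\le Y$ there, then $Z'=-\nu$ and $Z''\ge0$. The left side of the second equation in (18) is then positive, while its right side is negative.

Both cases are impossible, which proves the claim. ∎

For $1\le d\le2$, $a\ge9/10$ and $1/a<b<b_1$, this proof and Lemma 9(2) show that the speed is linear for every $r$. So the value $r_c=\infty$ does occur in (H2).

## References

1. A. Alhasanat, C. Ou, *On a conjecture raised by Yuzo Hosono*, J. Dynam. Differential Equations 31 (2019).
2. A. Alhasanat, C. Ou, *Minimal-speed selection of traveling waves to the Lotka–Volterra competition model*, J. Differential Equations 266 (2019).
3. A. Alhasanat, C. Ou, *On the conjecture for the pushed wavefront to the diffusive Lotka–Volterra competition model*, J. Math. Biol. 80 (2020).
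4. C.-C. Chen, L.-C. Hung, *A maximum principle for diffusive Lotka–Volterra systems of two competing species*, arXiv:1509.00071.
5. L. Girardin, K.-Y. Lam, *Invasion of open space by two competitors: spreading properties of monostable two-species competition–diffusion systems*, arXiv:1803.00454.
6. M. Holzer, A. Scheel, *A slow pushed front in a Lotka–Volterra competition model*, Nonlinearity 25 (2012).
7. Y. Hosono, *The minimal speed of traveling fronts for a diffusive Lotka–Volterra competition model*, Bull. Math. Biol. 60 (1998).
8. W. Huang, *Problem on minimum wave speed for a Lotka–Volterra reaction–diffusion competition model*, J. Dynam. Differential Equations 22 (2010).
9. W. Huang, M. Han, *Non-linear determinacy of minimum wave speed for a Lotka–Volterra competition model*, J. Differential Equations 251 (2011).
10. Y. Kan-on, *Fisher wave fronts for the Lotka–Volterra competition model with diffusion*, Nonlinear Anal. 28 (1997).
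11. M. A. Lewis, B. Li, H. F. Weinberger, *Spreading speed and linear determinacy for two-species competition models*, J. Math. Biol. 45 (2002).
12. B. Li, H. F. Weinberger, M. A. Lewis, *Spreading speeds as slowest wave speeds for cooperative systems*, Math. Biosci. 196 (2005).
13. S. Ma, D. Xiao, M. Zhou, *Sharp thresholds for linear determinacy and zero wave speed in Lotka–Volterra competition–diffusion systems*, arXiv:2610.16748.
14. C.-H. Wu, D. Xiao, M. Zhou, *Complete classification of traveling waves and resolution of linear conjecture in monostable systems*, arXiv:2409.12463.
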